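\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\title{\textsc{A Short Proof of the Explicit Result\\ on Primes between Cubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudek proved that there is a prime between $n^3$ and $(n+1)^3$ whenever
$n\geq\exp(\exp(33.3))$. We give a short proof, valid for
$n\geq\exp(\exp(33))$, which calls on neither a truncated explicit formula nor
a published zero-density theorem. The sum over the zeroes of $\zeta(s)$ is
instead bounded by one application of Cauchy's integral formula. Ford's
zero-free region is retained.
\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``Why,'' said the Dodo, ``the best way to explain it is to do it.''}
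\begin{flushright}
-- Lewis Carroll, \textit{Alice's Adventures in Wonderland}
\end{flushright}
\end{quote}

Legendre's problem on primes between squares has a more approachable
counterpart for cubes. In 1930, Hoheisel \cite{hoheisel} found a number
$\theta<1$ such that $(x,x+x^\theta)$ contains a prime for all large $x$. Seven
years later, Ingham \cite{ingham} showed that any $\theta>5/8$ will do, and so
disposed of all but finitely many pairs of consecutive cubes.

Dudek \cite[Theorem 3.1]{dudek} made this explicit by proving that
$(n^3,(n+1)^3)$ contains a prime for $n\geq\exp(\exp(33.3))$. Cully-Hugill
\cite{cully} refined his method and lowered $33.3$ to $32.892$, and later to
$32.537$; see Johnston, Sorenson, Thomas and Webster \cite{jstw} for this
history and for a computation covering small $n$. Our aim is to shorten the
proof rather than to lower the record. We prove the following, which contains
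Dudek's theorem.

\begin{theorem}\label{cubes}
For every real $n\geq\exp(\exp(33))$ there is a prime $p$ with $n^3<p<(n+1)^3$.
\end{theorem}

The proofs in \cite{dudek} and \cite{cully} have three ingredients.
\begin{enumerate}
\item A truncated Riemann--von Mangoldt formula with an explicit error term,
which occupies Chapter 2 of \cite{dudek}.
\item An explicit form of Ingham's zero-density theorem, due to Ramar\'e
\cite{ramare} or to Kadiri, Lumley and Ng \cite{kln}. This is a paper-length
result in itself. In \cite{kln} it is assembled from Littlewood's lemma, bounds
for the argument of a mollified zeta-function, the Hardy--Ingham--P\'olya
convexity theorem, the Montgomery--Vaughan mean value theorem and a bound for
$\zeta(1/2+it)$.
\item Ford's explicit Vinogradov--Korobov zero-free region \cite{ford}.
\end{enumerate}
We keep the zero-free region (Lemma \ref{fordlemma}) and the bound for
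$\zeta(1/2+it)$ (Lemma \ref{weyl}). Apart from textbook facts about $\zeta(s)$
and $\Gamma(s)$, nothing else is quoted. The first ingredient disappears once
the primes are counted with a smooth weight. The second is replaced by the
following observation. The value of a holomorphic function at a zero $\rho$ can
be bounded by integrals against the Poisson kernel $\re\,(s-\rho)^{-1}$ on a
line to the right of the critical strip, and Hadamard's product tells us the
sum of these kernels over \emph{all} the zeroes. Thus the zeroes need not be
counted in boxes, spaced apart or avoided by a contour. The proof ends with one
numerical inequality, which can be checked by hand.

Much of what we use is borrowed. The zero detector $\zeta M-1$, the length of
the mollifier $M$, the factor $(s-1)/s$ and the choice of two vertical lines
are Ingham's, following Bohr, Landau and Carlson; they also appear in
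\cite{ramare,kln}. Estimating the sum of the Poisson kernels goes back to de la
Vall\'ee Poussin, and underlies Linnik's density lemma. Smoothing by repeated
averaging was used by Rosser \cite{rosser}. Our contribution is Lemma
\ref{cauchy}, which we have not seen used for this purpose, and the short
explicit argument that it permits.

There are other routes to primes in short intervals. Heath-Brown \cite{hb}
replaces density theorems by a combinatorial identity. Granville, Harper and
Soundararajan \cite{ghs} and Matom\"aki, Merikoski and Ter\"av\"ainen
\cite{mmt} avoid the zeroes altogether, but their intervals are too long for
cubes. None of these gives a numerical threshold. We make no use of the
recently announced zero-free half-plane \cite{qrh}, though we comment on it in
Section \ref{improvements}.

\section{A sum over the zeroes}

We write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ run over the nontrivial
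zeroes of $\zeta(s)$, counted with multiplicity. Recall that $0<\beta<1$ and
$|\gamma|>14$. Throughout this section $\ell\geq10^6$, and
\[
H=e^{\ell},\qquad Y=H^{2.667},\qquad c=1+\frac1\ell,\qquad
\tau=\tau(t)=\Big(1+\frac{t^2}{H^2}\Big)^{1/2}.
\]
We shall prove the following estimate.

\begin{theorem}\label{zerosum}
With the above notation,
\[
\sum_{|\gamma|\leq H}Y^{\beta-1}\leq250\,\ell^3 .
\]
\end{theorem}

We begin with the Poisson kernels
\[
P_\rho(t)=\re\frac1{c+it-\rho}=\frac{c-\beta}{|c+it-\rho|^2}>0.
\]

\begin{lemma}\label{poisson}
For all real $t$ we have $\sum_\rho P_\rho(t)\leq3\ell\tau$. Moreover,
\begin{equation}\label{counts}
\sum_{|\gamma|\leq H}1\leq9H\ell
\qquad\text{and}\qquad
\sum_\rho\frac1{\gamma^2}\leq6\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=c+it$. Hadamard's product (see Davenport \cite[Ch.\ 12]{davenport})
gives
\begin{equation}\label{hadamard}
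\sum_\rho P_\rho(t)=\re\frac{\zeta'}{\zeta}(s)+\re\frac1{s-1}+E(t),
\end{equation}
where $E(t)=\frac12\re\frac{\Gamma'}{\Gamma}(\frac s2+1)-\frac12\log\pi$. For
$\re z\geq1$, Stirling's formula
\[
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}
-\int_0^\infty\frac{\lfloor u\rfloor-u+1/2}{(u+z)^2}\,du
\]
shows that $\re\frac{\Gamma'}{\Gamma}(z)\leq\log|z|+\frac12$. As
$|s/2+1|\leq1.6(1+|t|)$ and $1.6\,e^{1/2}<\pi$, we get
$E(t)\leq\frac12\log(1+|t|)$.

The left side of (\ref{hadamard}) is positive, so taking $t=0$ gives
$-\zeta'(c)/\zeta(c)\leq\ell$. From the Dirichlet series,
$|\zeta'(s)/\zeta(s)|\leq\ell$ for every $t$. Hence
\[
\sum_\rho P_\rho(t)\leq2\ell+\tfrac12\log(2H\tau)\leq3\ell\tau .
\]

If $|\gamma|\leq H$, then
$\int_{-H}^HP_\rho(t)\,dt\geq\arctan\frac{H}{c-\beta}>1$. Since
$\tau\leq\sqrt2$ on $[-H,H]$, the first bound in (\ref{counts}) follows by
integration. The second follows from $P_\rho(0)\geq1/(2\ell\gamma^2)$.
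\end{proof}

The next lemma is the heart of the proof. It passes from a sum over the zeroes
to integrals over two vertical lines.

\begin{lemma}\label{cauchy}
Let $G$ be holomorphic and bounded on the strip $1/2\leq\sigma\leq c$. Then
\[
\sum_{\beta\geq3/5}|G(\rho)|\leq\frac{3\ell}{\pi}\int_{-\infty}^{\infty}
\Big(|G(c+it)|+5\,|G(\tfrac12+it)|\Big)\,\tau\,dt .
\]
\end{lemma}

\begin{proof}
Fix a zero with $\beta\geq3/5$, and let $\rho^*=2c-\beta+i\gamma$ be its
reflection in the line $\sigma=c$. The function
\[
Q(s)=\frac1{s-\rho}-\frac1{s-\rho^*}=-\frac{2(c-\beta)}{(s-\rho)(s-\rho^*)}
\]
is $O(t^{-2})$ as $|t|\to\infty$, and its only pole in the strip is at $\rho$.
By Cauchy's formula,
\[
G(\rho)=\frac1{2\pi i}\bigg(\int_{c-i\infty}^{c+i\infty}
-\int_{1/2-i\infty}^{1/2+i\infty}\bigg)G(s)Q(s)\,ds .
\]
For $s=c+it$ we have $|s-\rho^*|=|s-\rho|$, and so $|Q(s)|=2P_\rho(t)$. For
$s=1/2+it$ we have
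\[
|s-\rho^*|\geq|c+it-\rho|\qquad\text{and}\qquad
|s-\rho|\geq\tfrac15|c+it-\rho|,
\]
the latter because $\beta-\frac12\geq\frac1{10}\geq\frac15(c-\beta)$. Thus
$|Q(s)|\leq10P_\rho(t)$ on this line, and
\[
|G(\rho)|\leq\frac1\pi\int_{-\infty}^{\infty}
\Big(|G(c+it)|+5\,|G(\tfrac12+it)|\Big)P_\rho(t)\,dt .
\]
Now sum over $\rho$ and apply Lemma \ref{poisson}.
\end{proof}

To estimate the integrals we need the standard mean value bound for Dirichlet
series. With the weight $\tau^{-2}$ its proof is very short.

\begin{lemma}\label{meanvalue}
If $\sum_m|a_m|$ converges, then
\[
\int_{-\infty}^\infty\Big|\sum_{m\geq1}a_mm^{-it}\Big|^2\frac{dt}{\tau^2}
\leq\pi\sum_{m\geq1}|a_m|^2(H+3m).
\]
\end{lemma}

\begin{proof}
Expand the square, and use
$\int_{-\infty}^\infty e^{ivt}\tau^{-2}\,dt=\pi He^{-H|v|}$ together with
$2|a_ja_m|\leq|a_j|^2+|a_m|^2$. The integral is then at most
\[
\pi H\sum_m|a_m|^2\sum_je^{-H|\log(j/m)|}.
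\]
Comparing the terms $j<m$ and $j>m$ with integrals, we see that the inner sum
is at most $1+\frac m{H+1}+\frac m{H-1}\leq1+\frac{3m}H$.
\end{proof}

We now introduce the mollifier. Let
\[
M(s)=\sum_{d\leq H}\frac{\mu(d)}{d^s},\qquad A(s)=\zeta(s)M(s)-1,\qquad
b(m)=\sum_{d\mid m,\ d\leq H}\mu(d).
\]
Then $A(\rho)=-1$ at every zero. Also $b(1)=1$ and $b(m)=0$ for $1<m\leq H$, so
that $A(s)=\sum_{m>H}b(m)m^{-s}$ for $\sigma>1$.

Ramar\'e \cite{ramare} has a bound of the same strength as the next one. The
proof below combines Selberg's diagonalisation with an inequality found in
Granville and Ramar\'e \cite[Lemma 10.2]{gr}.

\begin{lemma}\label{coefficients}
For $\sigma>1$ we have $\sum_{m\geq1}b(m)^2m^{-\sigma}\leq\zeta(\sigma)^2$.
\end{lemma}

\begin{proof}
Let $N$ and $r$ be positive integers. The sum
\[
\sum_{j\leq N,\ (j,r)=1}\mu(j)\lfloor N/j\rfloor
\]
counts the integers in $[1,N]$ all of whose prime factors divide $r$. Removing
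the floors changes it by at most the number of integers in $[2,N]$ that are
coprime to $r$. These two sets of integers are disjoint, and so
$|\sum_{j\leq N,(j,r)=1}\mu(j)/j|\leq1$. As $j^{1-\sigma}$ decreases from $1$,
partial summation gives
\begin{equation}\label{mobius}
\bigg|\sum_{d\leq H,\ r\mid d}\frac{\mu(d)}{d^\sigma}\bigg|
=\frac{\mu^2(r)}{r^\sigma}
\bigg|\sum_{j\leq H/r,\ (j,r)=1}\frac{\mu(j)}{j^\sigma}\bigg|
\leq\frac1{r^\sigma}.
\end{equation}
Put $J(r)=r^\sigma\prod_{p\mid r}(1-p^{-\sigma})$. Then
$0\leq J(r)\leq r^\sigma$ and $\sum_{r\mid q}J(r)=q^\sigma$. Therefore
\begin{align*}
\sum_{m\geq1}\frac{b(m)^2}{m^\sigma}
&=\zeta(\sigma)\sum_{d_1,d_2\leq H}
\frac{\mu(d_1)\mu(d_2)\gcd(d_1,d_2)^\sigma}{(d_1d_2)^\sigma}\\
&=\zeta(\sigma)\sum_{r\leq H}J(r)
\bigg(\sum_{d\leq H,\ r\mid d}\frac{\mu(d)}{d^\sigma}\bigg)^2,
\end{align*}
and by (\ref{mobius}) the last sum over $r$ is at most $\zeta(\sigma)$.
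\end{proof}

On the critical line we use the classical bound of Hardy and Littlewood, in the
explicit form given by Hiary, Patel and Yang \cite{hpy}.

\begin{lemma}\label{weyl}
For $t\geq3$ we have $|\zeta(1/2+it)|\leq0.618\,t^{1/6}\log t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{zerosum}]
We apply Lemma \ref{cauchy} to
\[
G(s)=Y^{s-1}A(s)^2\Big(\frac{s-1}s\Big)^2\Big(\frac H{H+s}\Big)^4 .
\]
The formula
\begin{equation}\label{zetaformula}
\zeta(s)=\frac s{s-1}-s\int_1^\infty\frac{u-\lfloor u\rfloor}{u^{s+1}}\,du
\qquad(\sigma>0)
\end{equation}
shows that $G$ is holomorphic and bounded on $1/2\leq\sigma\leq c$. In this
strip $|s-1|\leq|s|$ and $|H+s|\geq H\tau$, so that
$|G(s)|\leq Y^{\sigma-1}|A(s)|^2\tau^{-4}$.

Consider first the line $\sigma=c$, where $Y^{c-1}=e^{2.667}<15$. The
coefficients of $A$ are supported on $m>H$, where $H+3m<4m$. Lemmas
\ref{meanvalue} and \ref{coefficients}, with $\zeta(1+2/\ell)\leq1+\ell/2$,
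give
\begin{equation}\label{right}
\int_{-\infty}^\infty|G(c+it)|\,\tau\,dt
\leq60\pi\sum_{m>H}\frac{b(m)^2}{m^{1+2/\ell}}
\leq60\pi\Big(1+\frac\ell2\Big)^2\leq48\ell^2 .
\end{equation}

On the line $\sigma=1/2$ we have
\[
|\zeta(\tfrac12+it)|\leq H^{1/6}\ell\,\tau^{1/2}.
\]
For $|t|\geq3$ this follows from Lemma \ref{weyl}, since $|t|\leq H\tau$ and
$\ell+\log\tau\leq\ell\tau^{1/3}$. For $|t|<3$ it follows from
(\ref{zetaformula}), which gives $|\zeta(1/2+it)|<8$. By Lemma \ref{meanvalue},
\[
\int_{-\infty}^\infty|M(\tfrac12+it)|^2\frac{dt}{\tau^2}
\leq4\pi H\sum_{m\leq H}\frac1m\leq13H\ell .
\]
Using $|A|^2\leq2+2|\zeta M|^2$ and $\ell\geq10^6$, we obtain
\begin{equation}\label{left}
\int_{-\infty}^\infty|G(\tfrac12+it)|\,\tau\,dt
\leq\frac{2(\pi H+13H^{4/3}\ell^3)}{Y^{1/2}}
\leq30\,\ell^3e^{-\ell/6000}<1 .
\end{equation}

At a zero with $|\gamma|\leq H$ we have $A(\rho)^2=1$, $|\rho|>14$ and
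$|H+\rho|^2\leq2.01H^2$. Hence
\[
|G(\rho)|\geq\Big(\frac{13}{14}\Big)^2\frac{Y^{\beta-1}}{2.01^2}
>\frac{Y^{\beta-1}}5 .
\]
Lemma \ref{cauchy}, with (\ref{right}) and (\ref{left}), now shows that
\[
\sum_{|\gamma|\leq H,\ \beta\geq3/5}Y^{\beta-1}
\leq\frac{15\ell}{\pi}(48\ell^2+5)\leq230\,\ell^3 .
\]
By (\ref{counts}), the zeroes with $|\gamma|\leq H$ and $\beta<3/5$ contribute
at most $9H\ell\,Y^{-2/5}=9\ell H^{-0.0668}<1$. This completes the proof.
\end{proof}

\section{Primes between consecutive cubes}

To reach the primes, we use the explicit formula in a form which has no error
term.

\begin{lemma}\label{explicit}
Let $f$ be twice continuously differentiable, with compact support in
$(1,\infty)$. Then
\[
\sum_m\Lambda(m)f(m)=\int_1^\infty f(y)\Big(1-\frac1{y^3-y}\Big)dy
-\sum_\rho\int_1^\infty f(y)y^{\rho-1}\,dy .
\]
\end{lemma}

\begin{proof}
For $y\geq1$ we have the classical formula (Ingham \cite[Theorem
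28]{inghambook})
\begin{multline*}
\sum_{m\leq y}(y-m)\Lambda(m)=\frac{y^2}2
-\sum_\rho\frac{y^{\rho+1}}{\rho(\rho+1)}\\
-y\frac{\zeta'}{\zeta}(0)+\frac{\zeta'}{\zeta}(-1)
-\sum_{r\geq1}\frac{y^{1-2r}}{2r(2r-1)},
\end{multline*}
in which both series converge absolutely and locally uniformly. Multiply by
$f''(y)$ and integrate each term by parts twice.
\end{proof}

We also require Ford's zero-free region \cite[Theorem 5]{ford}.

\begin{lemma}\label{fordlemma}
If $|t|\geq3$ and $\sigma\geq1-\nu(|t|)$, then $\zeta(\sigma+it)\neq0$. Here
\[
\nu(T)=\frac1{57.54\,(\log T)^{2/3}(\log\log T)^{1/3}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cubes}]
Set
\[
x=n^3,\qquad H=n^{1.001},\qquad k=3000,\qquad\delta=\frac1{kn},
\]
and let $\ell=\log H$ and $Y=H^{2.667}$ as before. Note that $\ell\geq e^{33}$.

Let $K$ be the $k$-fold convolution of the uniform probability density on
$[0,\delta]$. Then $K$ is a twice continuously differentiable probability
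density, it vanishes outside $(0,1/n)$, and $K\leq1/\delta$. Put
\[
f(y)=\frac1yK\Big(\log\frac yx\Big).
\]
This function has integral $1$ and satisfies $0\leq f\leq k/n^2$. As
$e^{1/n}<(1+1/n)^3$, it vanishes outside $(n^3,(n+1)^3)$. It is therefore
enough to show that $\sum_pf(p)\log p>0$.

The substitution $y=xe^v$ gives $\int f(y)y^{\rho-1}dy=x^{\rho-1}W(\rho-1)$,
where
\[
W(z)=\int_0^{1/n}K(v)e^{zv}\,dv=\Big(\frac{e^{\delta z}-1}{\delta z}\Big)^k .
\]
Since $\re(\rho-1)<0$, the first expression shows that $|W(\rho-1)|\leq1$, and
the second that $|W(\rho-1)|\leq(2kn/|\gamma|)^k$. By Lemma \ref{explicit},
\begin{equation}\label{lower}
\sum_pf(p)\log p\geq1-\frac1x-\Sigma_1-\Sigma_2-\Sigma_3,
\end{equation}
where
\[
\Sigma_1=\sum_{|\gamma|\leq H}x^{\beta-1},\qquad
\Sigma_2=\sum_{|\gamma|>H}\Big(\frac{2kn}{|\gamma|}\Big)^k,\qquad
\Sigma_3=\sum_p\sum_{j\geq2}f(p^j)\log p .
\]

The last two sums are small as soon as $\log n\geq10^6$. Indeed, (\ref{counts})
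gives
\[
\Sigma_2\leq(2kn)^kH^{2-k}\cdot6\ell^2
=6\cdot6000^{3000}\,\ell^2\,n^{-0.998}<\tfrac14,
\]
as $6000^{3000}<e^{27000}$. In $\Sigma_3$ only powers $p^j\leq2x$ occur. Thus
$p\leq\sqrt{2x}$, and the powers of each such $p$ carry a total logarithmic
weight of at most $\log 2x$. Hence
\[
\Sigma_3\leq kn^{-2}\sqrt{2n^3}\,\log(2n^3)<\tfrac14 .
\]

It remains to treat $\Sigma_1$. We have $x/Y\geq H^{0.33}$, and Lemma
\ref{fordlemma} shows that $1-\beta\geq\nu(H)$ whenever $|\gamma|\leq H$. By
Theorem \ref{zerosum},
\begin{equation}\label{sigma1}
\Sigma_1=\sum_{|\gamma|\leq H}Y^{\beta-1}\Big(\frac xY\Big)^{\beta-1}
\leq250\,\ell^3e^{-0.33\,\ell\,\nu(H)} .
\end{equation}
In terms of $u=\log\ell\geq33$, the right side is $250\,e^{3u-g(u)}$, where
\[
g(u)=\frac{0.33\,e^{u/3}}{57.54\,u^{1/3}} .
\]
From $e^{11}>59800$ and $33^{1/3}<3.21$ we get $g(33)>106$. For $u\geq33$ the
function $g$ is increasing, and $g'(u)=\frac13(1-1/u)g(u)>3$. It follows that
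$g(u)-3u>7$ in this range, and so $\Sigma_1<250\,e^{-7}<\frac14$.

The right side of (\ref{lower}) therefore exceeds $\frac14-\frac1x$, which is
positive. This proves the theorem.
\end{proof}

\section{Improvements and higher powers}\label{improvements}

The constant in Lemma \ref{weyl} has no bearing on Theorem \ref{cubes}. It
enters only through (\ref{left}), and when $\ell\geq e^{33}$ the factor
$e^{-\ell/6000}$ would absorb a constant as large as $\exp(10^{10})$. The proof
is also independent of the constant in Ramar\'e's density estimate, which was
corrected upwards after its use in \cite{dudek}; see the introduction to
\cite{kln}.

Theorem \ref{zerosum} implies that at most $250H^{2.667(1-\sigma)}\log^3H$
zeroes have $\beta\geq\sigma$ and $|\gamma|\leq H$, provided that
$\log H\geq10^6$. For small $H$ it is no substitute for \cite{kln}.

The doubly exponential threshold arises only in (\ref{sigma1}). If it is known
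that every zero has $\beta\leq0.999$, as the result announced in \cite{qrh}
would imply, then $\nu(H)$ may be replaced there by $0.001$. The same proof
then covers all $n\geq\exp(10^6)$.

Higher powers need no further work. If $m\geq3$ and $y=n^{m/3}$, then
$(y^3,(y+1)^3)$ lies inside $(n^m,(n+1)^m)$. The latter interval therefore
contains a prime whenever $n\geq\exp(3e^{33}/m)$.

The one deep result on which we rely is Lemma \ref{fordlemma}. It is needed to
overcome the factor $\ell^3$ in Theorem \ref{zerosum}, and this suggests the
following.

\begin{problem}
Find a comparably short proof of Theorem \ref{cubes} which uses only a
zero-free region of Littlewood's type.
\end{problem}

\begin{thebibliography}{99}

\bibitem{cully} M. Cully-Hugill, Primes between consecutive powers,
\emph{J. Number Theory} 247 (2023), 100--117.

\bibitem{davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
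Springer, 2000.

\bibitem{dudek} A. W. Dudek, \emph{Explicit Estimates in the Theory of Prime
Numbers}, PhD thesis, Australian National University, 2016, arXiv:1611.07251.
See also \emph{Funct. Approx. Comment. Math.} 55 (2016), 177--197.

\bibitem{ford} K. Ford, Zero-free regions for the Riemann zeta function, in
\emph{Number Theory for the Millennium II}, A K Peters, 2002, 25--56; corrected
version arXiv:1910.08205.

\bibitem{ghs} A. Granville, A. J. Harper and K. Soundararajan, A new proof of
Hal\'asz's theorem, and its consequences, \emph{Compos. Math.} 155 (2019),
126--163.

\bibitem{gr} A. Granville and O. Ramar\'e, Explicit bounds on exponential sums
and the scarcity of squarefree binomial coefficients, \emph{Mathematika} 43
(1996), 73--107.

\bibitem{hb} D. R. Heath-Brown, Prime numbers in short intervals and a
generalized Vaughan identity, \emph{Canad. J. Math.} 34 (1982), 1365--1377.

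\bibitem{hpy} G. A. Hiary, D. Patel and A. Yang, An improved explicit estimate
for $\zeta(1/2+it)$, \emph{J. Number Theory} 256 (2024), 195--217.

\bibitem{hoheisel} G. Hoheisel, Primzahlprobleme in der Analysis,
\emph{Sitzungsber. Preuss. Akad. Wiss.} (1930), 580--588.

\bibitem{inghambook} A. E. Ingham, \emph{The Distribution of Prime Numbers},
Cambridge University Press, 1932.

\bibitem{ingham} A. E. Ingham, On the difference between consecutive primes,
\emph{Quart. J. Math.} 8 (1937), 255--266.

\bibitem{jstw} D. R. Johnston, J. P. Sorenson, S. N. Thomas and J. E. Webster,
Primes and almost primes between cubes, arXiv:2601.15564.

\bibitem{kln} H. Kadiri, A. Lumley and N. Ng, Explicit zero density for the
Riemann zeta function, \emph{J. Math. Anal. Appl.} 465 (2018), 22--46;
arXiv:2101.12263.

\bibitem{mmt} K. Matom\"aki, J. Merikoski and J. Ter\"av\"ainen, Primes in
arithmetic progressions and short intervals without $L$-functions,
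arXiv:2401.17570.

\bibitem{qrh} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
$\re s>7/8$, preprint, 30 September 2026.

\bibitem{ramare} O. Ramar\'e, An explicit density estimate for Dirichlet
$L$-series, \emph{Math. Comp.} 85 (2016), 325--356.

\bibitem{rosser} J. B. Rosser, Explicit bounds for some functions of prime
numbers, \emph{Amer. J. Math.} 63 (1941), 211--232.

\end{thebibliography}

\end{document}
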